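\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\CC}{\boldsymbol{C}}
\newcommand{\KK}{\boldsymbol{K}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fnorm}[1]{\left\|#1\right\|_{F}}
\newcommand{\prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\expec}[1]{\mathbf{E}\left[#1\right]}

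\begin{document}

\title{An Elementary Smoothed Analysis of Renegar's Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dunagan, Spielman and Teng that a
Gaussian perturbation of any linear program is likely to be well-conditioned.
We measure feasibility by a margin taken over the surface of a cube. On each
facet of the cube, this margin is a single Gaussian variable plus an
independent term, so it is rarely close to zero. A union bound over the facets
then handles feasible and infeasible programs, primal and dual, in all four
canonical forms. The bounds also improve. For $n$-by-$d$ data of norm at most
$1$, with $n\geq d$, and noise of standard deviation
$\sigma\leq 1/\sqrt{nd}$, the expected logarithm of the condition number is at
most $8+\log(n^{1.5}d^{0.5}/\sigma)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

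Smoothed analysis, due to Spielman and Teng~\cite{ST04}, asks how an algorithm
performs when an adversary chooses the input and a little random noise is then
added to it. For interior point methods, this can be reduced to a question
about the input alone. Renegar~\cite{Ren95a,Ren95b} bounded the number of
iterations in terms of the logarithm of a condition number $C(A,\bb,\cc)$,
which is large when a small change to the data can create or destroy
feasibility. Dunagan, Spielman and Teng~\cite{DST03} proved that, after noise
of variance $\sigma^{2}$ is added to normalized data,
\[
  \expec{\log C(A,\bb,\cc)}=O(\log(nd/\sigma)),
\]
and so bounded the smoothed complexity of Renegar's algorithm.

We prove their theorem, with better bounds, from the fact that a
one-dimensional Gaussian is unlikely to fall in a given short interval. The
only convex geometry we need is the lemmas of Farkas and Gordan.

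\subsection{Linear Programs and Their Condition Numbers}

Let $A$ be an $n$-by-$d$ matrix, $\bb\in\R^{n}$ and $\cc\in\R^{d}$. As
in~\cite{DST03}, we take $n\geq d$ and consider four primal-dual pairs. The
condition number depends only on their constraints, which are
\begin{align}
 &\text{primal: } A\xx\leq\bb,
 &&\text{dual: } A^{T}\yy=\cc,\ \yy\geq\zero; \label{form1}\\
 &\text{primal: } A\xx\leq\bb,\ \xx\geq\zero,
 &&\text{dual: } A^{T}\yy\geq\cc,\ \yy\geq\zero; \label{form2}\\
 &\text{primal: } A\xx=\bb,\ \xx\geq\zero,
 &&\text{dual: } A^{T}\yy\geq\cc; \label{form3}\\
 &\text{primal: } A\xx\leq\zero,\ \xx\neq\zero,
 &&\text{dual: } A^{T}\yy=\zero,\ \yy\geq\zero,\ \yy\neq\zero. \label{form4}
\end{align}

\begin{definition}[Distance to ill-posedness]\label{def:rho}
For a set $\calF$ of matrices of a fixed size and a matrix $M$ of that size,
\[
  \rho(M,\calF)=\inf\left\{\fnorm{\Delta}:
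  \text{exactly one of $M$ and $M+\Delta$ lies in $\calF$}\right\}.
\]
\end{definition}

The infimum of the empty set is $\infty$. Note that $\rho$ does not change if
$\calF$ is replaced by its complement.

\begin{definition}[Renegar's condition number]\label{def:cond}
Fix a form $i\in\{1,2,3,4\}$. Let $\rho_{P}$ be the distance to ill-posedness
of $(A,\bb)$ with respect to the set of data whose primal is feasible. Let
$\rho_{D}$ be that of $(A,\cc)$ with respect to the set of data whose dual is
feasible. Then
\[
  C^{(i)}(A,\bb,\cc)=
  \max\left\{\frac{\fnorm{A,\bb}}{\rho_{P}},\
             \frac{\fnorm{A,\cc}}{\rho_{D}}\right\}.
\]
For form~\eqref{form4}, the vectors $\bb$ and $\cc$ are omitted throughout.
\end{definition}

\subsection{Our Results}

Our goal is the main theorem of~\cite{DST03}.

\begin{theorem}[Dunagan--Spielman--Teng]\label{thm:DST}
Suppose that $\fnorm{\bar A,\bar\bb,\bar\cc}\leq1$ and
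$0<\sigma\leq1/\sqrt{nd}$. Let $(A,\bb,\cc)$ be a Gaussian perturbation of
$(\bar A,\bar\bb,\bar\cc)$ of variance $\sigma^{2}$. Then, for
$i\in\{1,2,3,4\}$ and $0<\delta\leq1$,
\[
  \prob{C^{(i)}(A,\bb,\cc)>
  \frac{2^{13}(n+1)^{2}(d+1)^{1.5}}{\delta\sigma^{2}}
  \left(\log\frac{2^{10}(n+1)^{2}(d+1)^{1.5}}{\delta\sigma^{2}}\right)^{2}}
  <\delta
\]
and
\[
  \expec{\log C^{(i)}(A,\bb,\cc)}\leq15+4.5\log\frac{nd}{\sigma}.
\]
\end{theorem}

We obtain it from a sharper statement that holds for every $\sigma$.

\begin{theorem}[Smoothed bound on the condition number]\label{thm:main}
Suppose that $\fnorm{\bar A,\bar\bb,\bar\cc}\leq1$ and $\sigma>0$. Let
$(A,\bb,\cc)$ be a Gaussian perturbation of $(\bar A,\bar\bb,\bar\cc)$ of
variance $\sigma^{2}$, and put
\[
  \kappa=(n+1)^{1.5}(d+1)^{0.5}\left(\frac1\sigma+\sqrt{3nd}\right).
\]
Then, for $i\in\{1,2,3,4\}$ and $0<\delta\leq1$,
\[
  \prob{C^{(i)}(A,\bb,\cc)>\frac{16\kappa\sqrt{\ln(3/\delta)}}{\delta}}<\delta
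  \qquad\text{and}\qquad
  \expec{\log C^{(i)}(A,\bb,\cc)}\leq4+\log\kappa .
\]
\end{theorem}

\subsection{Organization of the Paper}

Section~\ref{sec:conic} contains the main argument, which bounds the distance
to ill-posedness of a homogeneous system of inequalities.
Section~\ref{sec:forms} checks that this bound applies to the eight programs
above, and Section~\ref{sec:combine} deduces the two theorems. A standard
estimate on the norm of the noise is proved in the appendix.
Section~\ref{sec:open}, on which nothing else depends, carries the argument
over to semidefinite programs and poses two questions.

\subsection{Prior Analyses of the Condition Number}

The proof in~\cite{DST03} builds on Blum and Dunagan's analysis of the
perceptron algorithm~\cite{BD02}. It consists of three arguments. Feasible
systems of inequalities are reduced to single constraints by Helly's theorem.
Infeasible systems are built up one constraint at a time, with a geometric
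estimate at the step where feasibility is lost. Systems of equations are
treated by a change of variables and a further perturbation estimate. All three
rest on Ball's bound on the Gaussian surface area of a convex
body~\cite{Bal93}, and the last two also need a dyadic decomposition to control
a product of two small quantities. The modifications needed for
form~\eqref{form4} are left to the reader. The journal version~\cite{DST11}
states the $O(\log(nd/\sigma))$ bound for all $\sigma\leq1$; our comparisons of
constants and proof steps refer to~\cite{DST03}.

B\"urgisser and Amelunxen~\cite{BA12} proved an analogous theorem for the
Goffin--Cheung--Cucker condition number under perturbations on the sphere. They
keep the strategy of~\cite{DST03} and replace Ball's theorem by a volume
estimate from integral geometry. In the average case, that condition number is
analyzed in~\cite{BCL10} through random coverings of the sphere, and general
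convex cones are treated in~\cite{AB15} through a tube formula on the Grassmann
manifold.

The proof below uses one argument in place of the three. It needs no bound on
surface areas or tubes, no Helly theorem and no dyadic decomposition.

\subsection{Prior Uses of Our Techniques}

The relation between a max-min margin and the distance to ill-posedness is well
known; see Cheung and Cucker~\cite{CC01} and Ramdas and Pe\~na~\cite{RP16}. We
use only its easy direction, which we prove. We homogenize programs as
in~\cite{Pen00,DST03}.

Separating the mean of some Gaussians from their deviations is the change of
variables in~\cite[Section~3]{DST03}. There the mean is a vector, and Ball's
theorem is applied to it. Closer to our use, Cosson and
Massouli\'e~\cite[Section~2.2]{CM26} bound from below the variance of the value
of a Gaussian zero-sum game by splitting off the mean of all the payoffs. This
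works because mixed strategies lie in one affine hyperplane. Our union bound
over coordinates resembles those in the isolation lemma~\cite{MVV87} and its
smoothed version~\cite{BV06}.

What we add is to normalize solutions in the $\ell_{\infty}$ norm. All
solutions, whatever their signs, then lie in a small number of affine
hyperplanes, and on each of these one scalar mean suffices.

\subsection{Notation}

Bold lower case letters are vectors, and inequalities between vectors, strict
or not, hold in every coordinate. We write $\norm{\cdot}$ for the Euclidean
norm, $\norm{\cdot}_{\infty}$ for the largest absolute value of a coordinate,
and $\fnorm{\cdot}$ for the Euclidean norm of the list of all entries of its
arguments. The logarithms $\log$ and $\ln$ have bases $2$ and $e$. A
\emph{Gaussian perturbation of variance $\sigma^{2}$} adds an independent
$N(0,\sigma^{2})$ variable to each entry.

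\section{Conic Systems}\label{sec:conic}

We study systems of the form $M\xx\geq\zero$, $\xx\in\CC$. The following
definition allows any of the inequalities to be strict.

\begin{definition}[Conic set of matrices]\label{def:conic}
Let $\CC\subseteq\R^{k}\setminus\{\zero\}$ be non-empty and closed under
multiplication by positive scalars. A set $\calF$ of $m$-by-$k$ matrices is
\emph{conic} over $\CC$ if, for every $M$,
\begin{itemize}
\item[(a)] if $M\xx>\zero$ for some $\xx\in\CC$, then $M\in\calF$; and
\item[(b)] if $M\in\calF$, then $M\xx\geq\zero$ for some $\xx\in\CC$.
\end{itemize}
\end{definition}

In this section we prove:

\begin{lemma}[Conic systems are likely far from ill-posed]\label{lem:conic}
Let $\calF$ be a conic set of $m$-by-$k$ matrices, and let $M$ be a Gaussian
perturbation of variance $\sigma^{2}$ of any $m$-by-$k$ matrix. For every
$\epsilon\geq0$,
\[
  \prob{\rho(M,\calF)\leq\epsilon}\leq\frac{2k^{1.5}m^{0.5}\,\epsilon}{\sigma}.
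\]
\end{lemma}

For a non-empty set $S\subseteq\{\xx\in\R^{k}:\norm{\xx}_{\infty}=1\}$, define
the \emph{margin} of $M$ on $S$ by
\[
  v_{S}(M)=\sup_{\xx\in S}\ \min_{1\leq l\leq m}(M\xx)_{l}.
\]
The margin may have either sign. Every $\xx\in S$ satisfies
$\norm{\Delta\xx}\leq\sqrt{k}\fnorm{\Delta}$ for every matrix $\Delta$, so
\begin{equation}\label{eqn:lip}
  \left|v_{S}(M+\Delta)-v_{S}(M)\right|\leq\sqrt{k}\fnorm{\Delta}.
\end{equation}
We first show that a nearly ill-posed system has margin near zero, and then
that this is unlikely.

\begin{lemma}[Bounding $\rho$ by the margin]\label{lem:margin}
Let $\calF$ be conic over $\CC$, and let
$S=\{\xx\in\CC:\norm{\xx}_{\infty}=1\}$. Then
$\rho(M,\calF)\geq|v_{S}(M)|/\sqrt{k}$ for every $M$.
\end{lemma}

\begin{proof}
By (a), a matrix of positive margin lies in $\calF$. By (b) and rescaling, a
matrix of negative margin does not. By~\eqref{eqn:lip}, a change of norm less
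than $|v_{S}(M)|/\sqrt{k}$ preserves the sign of the margin.
\end{proof}

\begin{lemma}[The margin is likely far from zero]\label{lem:anti}
Let $S$ be any non-empty subset of $\{\xx\in\R^{k}:\norm{\xx}_{\infty}=1\}$,
and let $M$ be as in Lemma~\ref{lem:conic}. For every $t\geq0$,
\[
  \prob{|v_{S}(M)|\leq t}\leq\frac{2k\sqrt{m}\,t}{\sigma}.
\]
\end{lemma}

\begin{proof}
The set $S$ is the union of at most $2k$ non-empty sets of the form
\[
  T=\{\xx\in S:x_{j}=s\},\qquad 1\leq j\leq k,\quad s\in\{-1,1\}.
\]
So $v_{S}(M)$ is the largest of the numbers $v_{T}(M)$, and in particular it
equals one of them. By a union bound, it suffices to prove
$\prob{|v_{T}(M)|\leq t}\leq\sqrt{m}\,t/\sigma$ for each fixed $T$.

Let $g$ be the average of the entries in column $j$ of $M$. Let $M'$ be the
result of subtracting $g$ from each entry of that column. For all $\xx\in T$
and all $l$, we have $(M\xx)_{l}=(M'\xx)_{l}+sg$. Therefore
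\[
  v_{T}(M)=v_{T}(M')+sg .
\]
The variable $g$ is Gaussian of variance $\sigma^{2}/m$. It is uncorrelated
with the other columns, and
$\operatorname{Cov}(M_{lj}-g,\,g)=\sigma^{2}/m-\sigma^{2}/m=0$. As $g$ and $M'$
are jointly Gaussian, they are independent. Once $M'$ is fixed, the event
$|v_{T}(M)|\leq t$ confines $g$ to an interval of length $2t$. The density of
$g$ is at most $\sqrt{m}/(\sigma\sqrt{2\pi})$, so this event has probability at
most $2t\sqrt{m}/(\sigma\sqrt{2\pi})\leq\sqrt{m}\,t/\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conic}]
By Lemma~\ref{lem:margin}, $\rho(M,\calF)\leq\epsilon$ implies
$|v_{S}(M)|\leq\sqrt{k}\,\epsilon$. Apply Lemma~\ref{lem:anti} with
$t=\sqrt{k}\,\epsilon$.
\end{proof}

\section{Primal and Dual Programs}\label{sec:forms}

We now apply Lemma~\ref{lem:conic} to the canonical forms.

\begin{lemma}[All eight programs are likely far from ill-posed]\label{lem:forms}
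Let $(A,\bb,\cc)$ be a Gaussian perturbation of variance $\sigma^{2}$ of
arbitrary data. In each of the forms \eqref{form1}--\eqref{form4}, and for
every $\epsilon\geq0$, both $\prob{\rho_{P}\leq\epsilon}$ and
$\prob{\rho_{D}\leq\epsilon}$ are at most
\[
  \frac{2(n+1)^{1.5}(d+1)^{0.5}\,\epsilon}{\sigma}.
\]
\end{lemma}

For the three programs that contain equations, we use the classical theorems of
the alternative~\cite[Chapter~7]{Sch86}.

\begin{fact}[Farkas and Gordan]\label{fac:farkas}
The system $B\uu=\qq$, $\uu\geq\zero$ is infeasible if and only if some $\ww$
satisfies $B^{T}\ww\geq\zero$ and $\qq^{T}\ww<0$. The system $B\uu=\zero$,
$\uu\geq\zero$, $\uu\neq\zero$ is infeasible if and only if some $\ww$
satisfies $B^{T}\ww>\zero$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
Arrange the data of each program in a matrix $M$, and choose $\calF$ and $\CC$,
as follows.
\begin{center}
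\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
program & $M$ & $m\times k$ & $\calF$ & $\CC$\\
\hline
primal (1) & $[-A,\bb]$ & $n\times(d+1)$ & feasible data
  & $\{(\xx,x_{0}):x_{0}>0\}$\\
primal (2) & $[-A,\bb]$ & $n\times(d+1)$ & feasible data
  & $\{(\xx,x_{0}):\xx\geq\zero,\ x_{0}>0\}$\\
dual (2) & $[A^{T},-\cc]$ & $d\times(n+1)$ & feasible data
  & $\{(\yy,y_{0}):\yy\geq\zero,\ y_{0}>0\}$\\
dual (3) & $[A^{T},-\cc]$ & $d\times(n+1)$ & feasible data
  & $\{(\yy,y_{0}):y_{0}>0\}$\\
primal (4) & $-A$ & $n\times d$ & feasible data
  & $\R^{d}\setminus\{\zero\}$\\
\hline
dual (1) & $[A^{T},-\cc]^{T}$ & $(n+1)\times d$ & infeasible data
  & $\R^{d}\setminus\{\zero\}$\\
primal (3) & $[A,-\bb]^{T}$ & $(d+1)\times n$ & infeasible data
  & $\R^{n}\setminus\{\zero\}$\\
dual (4) & $A$ & $n\times d$ & infeasible data
  & $\R^{d}\setminus\{\zero\}$
\end{tabular}
\end{center}
In the first five rows, $M\in\calF$ exactly when $M\ww\geq\zero$ for some
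$\ww\in\CC$. In the first four this follows on dividing by $x_{0}$ or $y_{0}$,
and in the fifth it is the definition. In the last three rows,
Fact~\ref{fac:farkas} says that $M\in\calF$ exactly when some $\ww$ satisfies
$M\ww\geq\zero$ with the last inequality strict or, for dual~(4), with all of
them strict. Such a $\ww$ is non-zero. So in every row $\calF$ is conic over
$\CC$.

Passing from the data to $M$ only rearranges entries and changes signs. Hence
$M$ is a Gaussian perturbation of variance $\sigma^{2}$, and $\rho(M,\calF)$ is
the distance to ill-posedness of the program. In every row,
\[
  k^{1.5}m^{0.5}=k\sqrt{mk}\leq(n+1)\sqrt{(n+1)(d+1)},
\]
so Lemma~\ref{lem:conic} gives the claim.
\end{proof}

\section{Combining the Primal and Dual Bounds}\label{sec:combine}

It remains to account for the norm of the data.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\fnorm{A,\bb,\cc}$ and $\rho=\min\{\rho_{P},\rho_{D}\}$, so that
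$C^{(i)}\leq R/\rho$. Put
\[
  \alpha=\frac{4(n+1)^{1.5}(d+1)^{0.5}}{\sigma}
  \qquad\text{and}\qquad
  r=1+\sigma\sqrt{3nd},
\]
so that $\alpha r=4\kappa$. Lemma~\ref{lem:forms} and a union bound give
\begin{equation}\label{eqn:rho}
  \prob{\rho\leq\epsilon}\leq\alpha\epsilon
  \qquad\text{for all }\epsilon\geq0 .
\end{equation}
Also $R\leq1+\norm{\zz}$, where the vector $\zz$ lists the noise in the
$nd+n+d\leq3nd$ entries of the data.

For the tail bound, let $L=\ln(3/\delta)>1$. By Fact~\ref{fac:norm},
\[
  \prob{R>2r\sqrt{L}}\leq\prob{\norm{\zz}>2\sigma\sqrt{3ndL}}
  \leq\frac{\sqrt2\,\delta}{3}<\frac\delta2 .
\]
By~\eqref{eqn:rho}, $\prob{\rho\leq\delta/(2\alpha)}\leq\delta/2$. Outside
these two events,
$C^{(i)}\leq4\alpha r\sqrt{L}/\delta=16\kappa\sqrt{L}/\delta$.

For the expectation, Jensen's inequality and Fact~\ref{fac:norm} give
$\expec{\ln R}\leq\ln\expec{R}\leq\ln r$. By~\eqref{eqn:rho},
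\[
  \expec{\ln\frac{1}{\alpha\rho}}
  \leq\int_{0}^{\infty}\prob{\alpha\rho<e^{-t}}dt
  \leq\int_{0}^{\infty}e^{-t}\,dt=1 .
\]
Adding these, $\expec{\ln C^{(i)}}\leq\ln(e\alpha r)\leq\ln(16\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DST}]
When $\sigma\leq1/\sqrt{nd}$, we have
\[
  \kappa\leq\frac{3(n+1)^{1.5}(d+1)^{0.5}}{\sigma}
  \leq\frac{12\,n^{1.5}d^{0.5}}{\sigma}.
\]
So Theorem~\ref{thm:main} gives
\[
  \prob{C^{(i)}>\frac{48(n+1)^{1.5}(d+1)^{0.5}}{\delta\sigma}
  \sqrt{\ln\frac3\delta}\,}<\delta
  \qquad\text{and}\qquad
  \expec{\log C^{(i)}}\leq8+\log\frac{n^{1.5}d^{0.5}}{\sigma}.
\]
These imply the stated bounds, since $\sigma\leq1$ and
$\sqrt{\ln(3/\delta)}\leq\log^{2}(2^{10}/\delta)$.
\end{proof}

The convention $n\geq d$ was used only to write $k\leq n+1$ in
Lemma~\ref{lem:forms}. If $n<d$, Theorem~\ref{thm:main} holds with $n$ and $d$
exchanged in $\kappa$, and Theorem~\ref{thm:DST} follows in the same way.

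\section{Extensions and Open Problems}\label{sec:open}

Dunagan, Spielman and Teng suggested that their theorem might extend to
semidefinite programming. Our argument never treats the constraints one at a
time, so it carries over with little change.

\begin{proposition}[General cones]\label{pro:cones}
Let $\KK\subsetneq\R^{n}$ be a closed convex cone that contains the unit ball
centered at a point $\pp$, and let
$\KK^{*}=\{\yy:\yy^{T}\uu\geq0\text{ for all }\uu\in\KK\}$. The bounds of
Theorem~\ref{thm:main} hold for the condition number of the pair
\[
  \text{primal: }\bb-A\xx\in\KK,\qquad
  \text{dual: }A^{T}\yy=\cc,\ \yy\in\KK^{*},
\]
with $\kappa=(d+1)^{1.5}(\norm{\pp}^{2}+1)^{0.5}(1/\sigma+\sqrt{3nd})$.
\end{proposition}

\begin{proof}
Let $\lambda(\uu)=\sup\{t:\uu-t\pp\in\KK\}$. Since $\KK\neq\R^{n}$, we have
$-\pp\notin\KK$, and so $\lambda(\zero)=0$. Since $\ww+\norm{\ww}\pp\in\KK$ for
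every $\ww$, we have $\lambda(\uu+\ww)\geq\lambda(\uu)-\norm{\ww}$. Thus
$\lambda$ is finite and $1$-Lipschitz. It is non-negative on $\KK$, it is
positive only in the interior of $\KK$, and
$\lambda(\uu+t\pp)=\lambda(\uu)+t$.

In Section~\ref{sec:conic}, read ``$\geq\zero$'' as membership in $\KK$ and
``$>\zero$'' as membership in its interior, and replace $\min_{l}(M\xx)_{l}$ by
$\lambda(M\xx)$. In Lemma~\ref{lem:anti}, obtain $M'$ by subtracting from
column $j$ its orthogonal projection $g\pp$ onto the line spanned by $\pp$.
Then $g$ is independent of $M'$ and has variance $\sigma^{2}/\norm{\pp}^{2}$.
The same proofs give Lemma~\ref{lem:conic} with $\norm{\pp}$ in place of
$m^{0.5}$.

For the primal, apply this bound to the first row of the table. For the dual,
apply it to the sixth row, with the cone $\KK\times[0,\infty)$ and the point
$(\pp,1)$. Condition~(a) holds because $A\ww\in\KK$ and a feasible $\yy$ would
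force $\cc^{T}\ww=\yy^{T}A\ww\geq0$. For~(b), suppose that $\cc$ lies outside
the convex cone $A^{T}\KK^{*}$. A separating hyperplane gives $\ww\neq\zero$
with $\cc^{T}\ww\leq0\leq\yy^{T}A\ww$ for all $\yy\in\KK^{*}$, and so
$A\ww\in\KK^{**}=\KK$. Hence~\eqref{eqn:rho} holds with
$\alpha=4(d+1)^{1.5}(\norm{\pp}^{2}+1)^{0.5}/\sigma$, and the rest of the proof
of Theorem~\ref{thm:main} is unchanged.
\end{proof}

For the cone of positive semidefinite $q$-by-$q$ matrices, under the trace
inner product, we may take $\pp$ to be the identity matrix. Then
$\norm{\pp}^{2}=q\leq n$, and we again obtain
$\expec{\log C}=O(\log(nd/\sigma))$ for $\sigma\leq1/2$.

The factor $1/\sigma$ in Theorem~\ref{thm:main} cannot be improved. Consider
form~\eqref{form2} with $n=d=1$, $(\bar A,\bar b,\bar c)=(0,-1,0)$ and
$\sigma\leq1/2$. When $b<0$, the primal is feasible exactly when $A<0$, so
$\rho_{P}\leq|A|$. With probability at least $0.84\cdot0.68>1/2$, both
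$b\leq-1/2$ and $|A|\leq\sigma$, and then $C^{(2)}\geq1/(2\sigma)$.

We make no such claim for the dependence on the dimensions, and we ask for the
best function of $m$ and $k$ in Lemma~\ref{lem:conic}. We also leave open the
question raised in~\cite{DST03} of perturbations that are conditioned to
preserve feasibility or infeasibility. Such conditioning destroys the
independence used in Lemma~\ref{lem:anti}.

\appendix
\section{The Norm of a Gaussian Vector}

\begin{fact}[Noise is likely small]\label{fac:norm}
Let $\zz$ have at most $N$ coordinates, each distributed as $N(0,\sigma^{2})$.
Then $\expec{\norm{\zz}}\leq\sigma\sqrt{N}$ and, for every $L>0$,
\[
  \prob{\norm{\zz}>2\sigma\sqrt{NL}}\leq\sqrt2\,e^{-L}.
\]
\end{fact}

\begin{proof}
We may assume there are exactly $N$ coordinates. The first claim follows from
$\expec{\norm{\zz}^{2}}=N\sigma^{2}$. For the second, convexity of the
exponential gives
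\[
  \expec{e^{\norm{\zz}^{2}/(4N\sigma^{2})}}
  \leq\frac1N\sum_{l=1}^{N}\expec{e^{z_{l}^{2}/(4\sigma^{2})}}
  =\frac{1}{\sqrt{2\pi}}\int_{-\infty}^{\infty}e^{-u^{2}/4}\,du=\sqrt2 ,
\]
and we apply Markov's inequality.
\end{proof}

\end{document}
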